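\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Sh}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cx}{\le_{\mathrm{cx}}}

\begin{document}

\title{Bootstrapping Beats Monte Carlo In Incremental Policy Evaluation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Temporal-difference (TD) learning is widely believed to learn faster than Monte Carlo. Sutton listed the explanation of this belief as an open problem in 1999, and existing general comparisons concern batch or phased versions of TD. We answer the question for incremental methods with lookup tables. In every finite episodic Markov reward process, at every state, and for every common stepsize $an^{-\beta}$ with $0<\beta<1$, the asymptotic mean squared error of TD($\lambda$) is at most that of Monte Carlo. The inequality is strict outside a degenerate case. We then construct a one-pass TD method with linear memory and no tunable parameters. At every start state and every sample size, it is unbiased and at least as accurate as the sample mean of the returns, under every convex loss. In undiscounted problems it also attains the asymptotic variance of batch TD, which is optimal.
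\end{abstract}

\section{Introduction}

Estimating the value of a policy from sample paths is a basic step in reinforcement learning and simulation-based dynamic programming \cite{SB18}. When data arrive in a stream, and the transition matrix is too large to store, we keep one estimate $U(x)$ for each state $x$ and revise it as we go. After a visit to $X_t$, a Monte Carlo (MC) method sets
\[
U(X_t)\leftarrow U(X_t)+\alpha\left(R_{t+1}+\gamma R_{t+2}+\gamma^2R_{t+3}+\cdots-U(X_t)\right),
\]
where $R_{t+1},R_{t+2},\dots$ are the subsequent rewards, $\gamma$ is a discount factor and $\alpha$ is a stepsize. A temporal-difference (TD) method \cite{Su88} replaces the tail of the return by its own estimate,
\[
U(X_t)\leftarrow U(X_t)+\alpha\left(R_{t+1}+\gamma U(X_{t+1})-U(X_t)\right).
\]
This substitution is called \emph{bootstrapping}. The family TD($\lambda$) interpolates between the second rule ($\lambda=0$) and the first ($\lambda=1$).

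In experiments, bootstrapping usually helps. Sutton \cite{Su99} listed the efficiency of bootstrapping among four open theoretical questions in reinforcement learning. The textbook \cite[Sec.~6.2]{SB18} reports that neither method has been proved to converge faster than the other, and that even the right formulation is unclear. The recent survey \cite{CM26} regards the problem as unresolved, and points out that comparing upper bounds cannot resolve it. The difficulty is that a bootstrapped target has less fresh noise than a return, but is biased and correlated with earlier targets.

Singh and Dayan \cite{SD98} derived exact error recursions and evaluated them on particular chains. Kearns and Singh \cite{KS00} gave upper bounds for a phased algorithm, which draws fresh trajectories from every state in each phase. In that setting, Pan and Sch\"olkopf \cite{PS26} recently showed that the variance of TD is asymptotically bounded by that of MC. The sharpest comparisons concern \emph{batch} TD, which solves the Bellman equation of the empirical model. Gr\"unew\"alder and Obermayer \cite{GO11} showed that it is the minimum-variance unbiased estimator in acyclic problems, and gave examples in which incremental TD is better or worse than MC. Cheikhi and Russo \cite{CR23} quantified the asymptotic advantage of batch TD in general chains. Mou and Qian \cite{MQ24} proved a minimax lower bound and studied estimators that bootstrap on a subset of the states. Konda \cite{Ko02} related the best asymptotic covariance attainable by TD($\lambda$) to that of its least-squares version. To our knowledge, no earlier result orders the errors of the usual TD($\lambda$) and MC iterates on all problems, or shows that an incremental TD method can dominate MC at every sample size.

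We compare the errors themselves, one problem at a time, and make the following contributions: 1) We prove that the last iterate of TD($\lambda$) has asymptotic mean squared error no larger than that of MC with the same polynomial stepsize, at every state of every finite episodic problem, and we identify when the two are equal. 2) We show that the error of the averaged iterate is a power series in $\lambda^2$ with nonnegative coefficients, so that it is monotone in $\lambda$. 3) For finite-horizon problems, we extend the comparison to every constant stepsize and every convex loss. 4) We give an incremental TD method that is never worse than the sample mean, at any sample size and under any convex loss, even when the chain has cycles. In undiscounted problems it is also asymptotically efficient. Thus MC is inadmissible even among one-pass methods with linear memory.

Section \ref{sec:setup} defines the model and shows that some condition on the stepsize is needed. Section \ref{sec:standard} treats the standard algorithms, and Section \ref{sec:new} presents the new one. Two longer proofs are given in the Appendix.

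\section{Setup and motivation}\label{sec:setup}

Section \ref{sec:model} fixes the notation and the algorithms. Section \ref{sec:example} gives a two-state problem on which bootstrapping hurts.

\subsection{Mathematical model}\label{sec:model}

Let $\X$ be a finite set of states, and let $\partial$ be an additional terminal state. In state $x$, a reward and a next state are drawn from a joint law that depends only on $x$. Rewards have finite variance. We assume that the matrix $P$ of transition probabilities within $\X$ has spectral radius below one, so the termination time $T$ has a geometric tail. An \emph{episode} is a trajectory $X_0,R_1,X_1,\dots,R_T,X_T=\partial$, where $X_0$ has law $\rho$. Episodes are independent. We call $s$ a \emph{start state} if $\rho(s)>0$, and write $\Pb_x$ for the law of a trajectory from $x$.

Fix $\gamma\in(0,1]$. The return of a trajectory is $J=\sum_{t<T}\gamma^tR_{t+1}$, and its mean and variance under $\Pb_x$ are $V(x)$ and $v(x)$. Let $\one_x$ be the unit vector of $x$, with $\one_\partial=0$. All value functions and estimates vanish at $\partial$. The variables
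\[
\delta_t=R_{t+1}+\gamma V(X_{t+1})-V(X_t)
\]
are martingale differences, and $J-V(X_0)=\sum_{t<T}\gamma^t\delta_t$. We denote the variance of $\delta_t$ given $X_t=x$ by $\sigma^2(x)$.

Let $\mu(x)$ be the expected number of visits to $x$ in an episode, which we assume to be positive. Define $D=\mathrm{diag}(\mu)$, $G=(I-\gamma P)^{-1}$, and
\begin{equation}\label{eq:C}
g_s(x)=\frac{G(s,x)}{\mu(x)},\qquad C(s)=\sum_x\mu(x)g_s(x)^2\sigma^2(x).
\end{equation}
In undiscounted problems, $C(s)$ is known to be the asymptotic variance of batch TD \cite{CR23}, and the local asymptotic minimax bound for estimating $V(s)$ \cite{MQ24}. We use these facts only to interpret our results.

Starting from a deterministic $U_0$, the TD($\lambda$) algorithm of \cite{Su88} processes episode $n$ by setting
\begin{equation}\label{eq:td}
U_n=U_{n-1}+\alpha_n\sum_{t<T}z_t\left(R_{t+1}+\gamma U_{n-1}(X_{t+1})-U_{n-1}(X_t)\right),
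\end{equation}
where $z_t=\sum_{k=0}^t(\gamma\lambda)^k\one_{X_{t-k}}$ is the eligibility trace. For $\lambda=1$ the sum telescopes, and (\ref{eq:td}) is every-visit MC. The averaged iterate is $\bar U_n=\frac1n\sum_{i=0}^{n-1}U_i$.

For integrable random variables, we write $Y\cx Z$ if $\E\phi(Y)\le\E\phi(Z)$ for every convex $\phi:\mathbb R\to\mathbb R$. This implies equal means. For two estimators, it orders the mean squared errors, all absolute moments of the errors, and their moment generating functions.

\subsection{Motivation: bootstrapping can hurt under $\alpha_n=1/n$}\label{sec:example}

Suppose that every episode follows the path $1\to2\to\partial$ and that $\gamma=1$. The first reward is zero, and the second has mean zero and variance $\sigma^2$.

\begin{proposition}\label{prop:example}
If $U_0=0$ and $\alpha_n=1/n$, then $n\E U_n(1)^2\to\left(1+(1-\lambda)^2\right)\sigma^2$.
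\end{proposition}

\begin{proof}
The estimate $U_i(2)$ is the mean of the first $i$ final rewards. Therefore the $j$th final reward has weight $\frac1n\big(\lambda+(1-\lambda)\sum_{i=j}^{n-1}\frac1i\big)$ in $U_n(1)$. The sum of the squared weights, multiplied by $n$, tends to $\int_0^1(\lambda-(1-\lambda)\log u)^2du=1+(1-\lambda)^2$.
\end{proof}

Thus no statement of the form ``TD is better for every stepsize'' can be true. Under the $1/n$ rule, bootstrapping reuses the early observations too often. The rest of the paper shows that MC has no advantage left once this reuse is controlled.

\section{The efficiency of bootstrapping in TD($\lambda$)}\label{sec:standard}

In Sections \ref{sec:derivation} and \ref{sec:first}, we take $\alpha_n=an^{-\beta}$ with $a>0$ and $0<\beta<1$, and compare TD with every-visit and first-visit MC. Section \ref{sec:finite} considers constant stepsizes.

\subsection{Derivation}\label{sec:derivation}

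The error $e_n=U_n-V$ satisfies
\begin{equation}\label{eq:sa}
e_n=e_{n-1}-\alpha_nA_ne_{n-1}+\alpha_n\xi_n,
\end{equation}
where $A_n=\sum_{t<T}z_t(\one_{X_t}-\gamma\one_{X_{t+1}})^\top$ and $\xi_n=\sum_{t<T}z_t\delta_t$ are computed from episode $n$. The following lemma is a standard fact about linear stochastic approximation (see \cite{PJ92} for the averaging argument). The Appendix proves it in the form that we need.

\begin{lemma}\label{lem:sa}
Let $(A_n,\xi_n)$ in (\ref{eq:sa}) be i.i.d.\ and square integrable, with $\E\xi_n=0$ and $\E\xi_n\xi_n^\top=\Gamma$. Suppose that all eigenvalues of $A=\E A_n$ have positive real part. Then, with $\bar e_n=\frac1n\sum_{i<n}e_i$,
\[
\frac{\E e_ne_n^\top}{\alpha_n}\to\int_0^\infty e^{-Au}\,\Gamma\,e^{-A^\top u}du,\qquad n\E\bar e_n\bar e_n^\top\to A^{-1}\Gamma A^{-\top}.
\]
\end{lemma}

In our case $\Gamma=\E\sum_{t<T}\sigma^2(X_t)z_tz_t^\top$, and
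\[
A=D(I-\gamma\lambda P)^{-1}(I-\gamma P)=D(I-K),\qquad K=\gamma(1-\lambda)(I-\gamma\lambda P)^{-1}P.
\]
The matrix $K$ is nonnegative. If $r<1$ is the spectral radius of $P$, that of $K$ is at most $\gamma(1-\lambda)r/(1-\gamma\lambda r)<1$. For complex $w$ with $\mathrm{Re}\,w\ge0$, let $B_w$ be the diagonal matrix with entries $\mu(x)/(\mu(x)+w)$. These have modulus at most one, so
\begin{equation}\label{eq:resolvent}
(wI+A)^{-1}=\sum_{j\ge0}(B_wK)^jB_wD^{-1},
\end{equation}
and the series converges absolutely. In particular, the eigenvalues of $A$ have positive real part. By Lemma \ref{lem:sa}, the limits
\[
\Sigma_\lambda(s)=\lim_{n\to\infty}\frac{\E(U_n(s)-V(s))^2}{\alpha_n},\qquad W_\lambda(s)=\lim_{n\to\infty}n\E(\bar U_n(s)-V(s))^2
\]
exist and do not depend on $U_0$, $a$ or $\beta$. We first bound $\Sigma_\lambda$ in terms of $W_\lambda$. The important point is that the bound is exact for MC.

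\begin{proposition}\label{prop:spectral}
For all $s$ and $\lambda$, we have $\Sigma_\lambda(s)\le\frac12\mu(s)W_\lambda(s)$, with equality if $\lambda=1$. The inequality is strict if $\lambda<1$ and some $x$ with $\sigma(x)>0$ can be reached from $s$ in one or more steps.
\end{proposition}

\begin{proof}
For real $\theta$, let $f_\theta^\top$ be row $s$ of $(\ii\theta I+A)^{-1}$. Lemma \ref{lem:sa} and Plancherel's identity give
\begin{equation}\label{eq:plancherel}
\Sigma_\lambda(s)=\frac1{2\pi}\int_{\mathbb R}\E\sum_{t<T}\sigma^2(X_t)\,|f_\theta^\top z_t|^2\,d\theta,\qquad W_\lambda(s)=\E\sum_{t<T}\sigma^2(X_t)(f_0^\top z_t)^2.
\end{equation}
Put $b_\theta=\mu(s)/(\mu(s)+\ii\theta)$. Every term in row $s$ of (\ref{eq:resolvent}) begins with the factor $b_\theta$. The remaining entries of $B_{\ii\theta}$ in that term have modulus at most one, and equal one at $\theta=0$. Since $K\ge0$, it follows that
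\begin{equation}\label{eq:entrywise}
|f_\theta(x)|\le|b_\theta|f_0(x)\qquad\text{for all }x.
\end{equation}
The trace is nonnegative, whence $|f_\theta^\top z_t|\le|b_\theta|f_0^\top z_t$. The bound now follows from $\frac1{2\pi}\int|b_\theta|^2d\theta=\mu(s)/2$.

If $\lambda=1$, then $K=0$ and $f_\theta=b_\theta f_0$, so equality holds. Under the last hypothesis, $K\ge\gamma(1-\lambda)P$ implies $K^j(s,x)>0$ for some $j\ge1$. The corresponding term of (\ref{eq:resolvent}) has a further factor of modulus less than one when $\theta\ne0$. Thus (\ref{eq:entrywise}) is strict at $x$. Since $z_t(x)\ge1$ whenever $X_t=x$, the bound is strict.
\end{proof}

Next, we compute the dependence of $W_\lambda$ on $\lambda$ by reading each episode backward. Expressing traces through a reversed chain is a familiar device, and the variance reduction obtained by replacing a trace with its conditional mean was studied in \cite{vH21}. Here we obtain a complete orthogonal decomposition.

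\begin{proposition}\label{prop:series}
There are numbers $c_k(s)\ge0$, which do not depend on $\lambda$, such that
\[
W_\lambda(s)=C(s)+\sum_{k\ge1}(\gamma\lambda)^{2k}c_k(s)\qquad\text{for all }\lambda\in[0,1].
\]
\end{proposition}

\begin{proof}
Let $\dagger$ be an extra symbol, at which all functions of the state vanish. Define a finite measure $Q$ on sequences $(Y_0,Y_1,\dots)$ by
\[
Q[F]=\E\sum_{t<T}F(X_t,X_{t-1},\dots,X_0,\dagger,\dagger,\dots).
\]
For $y_0,\dots,y_k\in\X$, the event $\{Y_0=y_0,\dots,Y_k=y_k\}$ has measure
\[
\mu(y_k)P(y_k,y_{k-1})\cdots P(y_1,y_0)=\mu(y_0)\tilde P(y_0,y_1)\cdots\tilde P(y_{k-1},y_k),
\]
where $\tilde P(y,x)=\mu(x)P(x,y)/\mu(y)$. Hence $Y$ is a Markov chain with initial measure $\mu$ and kernel $\tilde P$, absorbed at $\dagger$.

From $A^{-1}=G(I-\gamma\lambda P)D^{-1}$ we obtain $f_0=g_s-\gamma\lambda\tilde Pg_s$. In terms of $Y$, the quantity $f_0^\top z_t$ is therefore
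\[
\sum_{k\ge0}(\gamma\lambda)^kf_0(Y_k)=g_s(Y_0)+\sum_{k\ge1}(\gamma\lambda)^k\left(g_s(Y_k)-\tilde Pg_s(Y_{k-1})\right).
\]
The terms in parentheses are martingale differences given $Y_0$. They are bounded and vanish after absorption, so the series converges in $L^2(Q)$. We square, multiply by $\sigma^2(Y_0)$ and integrate. The cross terms vanish, and (\ref{eq:plancherel}) gives the result with
\[
c_k(s)=Q\left[\sigma^2(Y_0)\big(g_s(Y_k)-\tilde Pg_s(Y_{k-1})\big)^2\right].\qedhere
\]
\end{proof}

Combining the two propositions yields our first main result.

\begin{theorem}\label{thm:main}
In every problem and at every state $s$, the function $\lambda\mapsto W_\lambda(s)$ is nondecreasing on $[0,1]$, and
\begin{equation}\label{eq:main}
\Sigma_\lambda(s)\;\le\;\lambda^2\,\Sigma_1(s)+(1-\lambda^2)\,\tfrac12\mu(s)C(s)\;\le\;\Sigma_1(s).
\end{equation}
For $\lambda<1$, we have $\Sigma_\lambda(s)<\Sigma_1(s)$ if and only if some $x$ with $\sigma(x)>0$ can be reached from $s$ in one or more steps.
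\end{theorem}

\begin{proof}
Proposition \ref{prop:series} gives the monotonicity, together with $C\le W_1$ and $W_\lambda\le\lambda^2W_1+(1-\lambda^2)C$. We multiply by $\mu(s)/2$ and apply Proposition \ref{prop:spectral} to obtain (\ref{eq:main}) and the strict inequality.

Suppose that there is no such $x$. The vector $f_\theta$ is supported on $s$ and the states reachable from it, so only times with $X_t=s$ contribute to (\ref{eq:plancherel}). If $\sigma(s)>0$, then $s$ lies on no cycle, and $f_\theta^\top z_t=b_\theta/\mu(s)$ at those times. Hence $\Sigma_\lambda(s)=\sigma^2(s)/2$ for every $\lambda$.
\end{proof}

In other words, bootstrapping strictly helps as soon as any part of the return after the first transition is unpredictable. The mean squared errors in Theorem \ref{thm:main} include the bias caused by the initial estimates. The Appendix shows that the limit $\Sigma_0(s)$ is unchanged if TD(0) is applied after every transition rather than after every episode, provided that $\alpha_n\le1$.

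\subsection{Comparison with first-visit Monte Carlo}\label{sec:first}

First-visit MC updates $U(s)$ at most once per episode, using the return from the first visit to $s$. Let $p(s)$ be the probability of such a visit. Lemma \ref{lem:sa}, with $A=p(s)$ and $\Gamma=p(s)v(s)$, shows that the limits corresponding to $\Sigma_\lambda(s)$ and $W_\lambda(s)$ are $v(s)/2$ and $v(s)/p(s)$. Let $q(s,x)$ be the probability that a trajectory from $s$ ever visits $x$, with $q(s,s)=1$.

\begin{theorem}\label{thm:first}
If $\gamma=1$, then $W_0(s)\le v(s)/p(s)$, and
\[
\Sigma_0(s)\;\le\;\frac12\sum_xq(s,x)G(s,x)\sigma^2(x)\;\le\;\frac12\sum_xG(s,x)\sigma^2(x)=\frac{v(s)}2.
\]
\end{theorem}

\begin{proof}
The first claim follows from $W_0=C$ and $\mu(x)\ge p(s)G(s,x)$, as in the batch comparison of \cite{CR23}.

For $\lambda=0$ we have $\Gamma=\mathrm{diag}(\mu\sigma^2)$. Furthermore, $P_u=e^{-Au}$ is the transition function of the continuous-time chain that jumps according to $P$ at rate $\mu(x)$. Thus
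\[
\Sigma_0(s)=\sum_x\mu(x)\sigma^2(x)\int_0^\infty P_u(s,x)^2du.
\]
By the strong Markov property, $u\mapsto P_u(s,x)$ is the convolution of $u\mapsto P_u(x,x)$ with a measure of mass $q(s,x)$. Minkowski's inequality and the bound $P_u(x,x)^2\le P_{2u}(x,x)$ give
\[
\int_0^\infty P_u(s,x)^2du\le q(s,x)^2\int_0^\infty P_{2u}(x,x)\,du=\frac{q(s,x)^2G(x,x)}{2\mu(x)}.
\]
It remains to observe that $q(s,x)G(x,x)=G(s,x)$.
\end{proof}

Relative to MC, the contribution of each source of noise is thus multiplied by at most the probability of encountering it.

\subsection{Extension to finite horizon}\label{sec:finite}

In a finite-horizon problem, $\X$ is divided into stages $\X_0,\dots,\X_{H-1}$, with $X_t\in\X_t$ and $T=H$. No state is revisited, so the two versions of MC coincide. It also makes no difference whether TD($\lambda$) updates during or after an episode. Here we can allow a constant stepsize of any size.

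\begin{theorem}\label{thm:constant}
Consider a finite-horizon problem with $\alpha_n\equiv\alpha\in(0,1]$, and let $U_n^\lambda$ be the iterates of TD($\lambda$). If $U_0=V$, then $U^\lambda_n(s)\cx U^1_n(s)$ for all $n$, $s$ and $\lambda$. For arbitrary $U_0$,
\[
\limsup_{n\to\infty}\E(U_n^\lambda(s)-V(s))^2\le\lim_{n\to\infty}\E(U_n^1(s)-V(s))^2=\frac{\alpha\,v(s)}{2-\alpha}.
\]
\end{theorem}

\begin{proof}
Let $U_0=V$ and $s\in\X_k$. We use vectors indexed by the episodes $i=1,\dots,n$. Let $\ell_h^i$ and $Z_h^i$ be the errors of the TD($\lambda$) target and of the return at stage $h$ of episode $i$. They vanish for $h=H$. The update (\ref{eq:td}) gives $e_{i-1}(X_h^i)=\sum_jL_h(i,j)\ell_h^j$, where $L_h(i,j)=\alpha(1-\alpha)^r$ if $j<i$, $X_h^j=X_h^i$, and exactly $r$ episodes between $j$ and $i$ visit this state. The other entries of $L_h$ are zero. Consequently,
\[
\ell_h=\delta_h+\gamma Q_{h+1}\ell_{h+1},\qquad Z_h=\delta_h+\gamma Z_{h+1},\qquad Q_h=\lambda I+(1-\lambda)L_h.
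\]
The matrix $Q_h$ is nonnegative and has one block for each state in $\X_h$. Its row sums \emph{and} column sums are at most one. It is therefore a convex combination of partial permutation matrices that respect the blocks \cite[ch.~2]{MOA11}.

The errors of TD($\lambda$) and MC at $s$ are $w_k^\top\ell_k$ and $w_k^\top Z_k$, for the same weight vector $w_k$, which depends only on the states at stage $k$. Define $w_{h}^\top=\gamma w_{h-1}^\top Q_{h}$ for $h>k$, and
\[
E_h=\sum_{t=k}^{h-1}w_t^\top\delta_t+w_h^\top Z_h.
\]
Then $E_k$ is the error of MC, and $E_{H-1}$ is the error of TD($\lambda$). Condition on all episodes up to and including their states at stage $h$. The variables $E_{h-1}$ and $E_h$ are obtained by adding the same constant to $\gamma w_{h-1}^\top Z_h$ and $\gamma w_{h-1}^\top Q_hZ_h$, respectively. The $Z_h^i$ are independent, centered, and identically distributed within each block.

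If $\Pi$ is a partial permutation matrix that respects the blocks, then $w_{h-1}^\top\Pi Z_h$ has the law of a sum of some of the terms of $w_{h-1}^\top Z_h$. By Jensen's inequality, it is smaller in the convex order. A second use of Jensen's inequality, over $\Pi$, gives $E_h\cx E_{h-1}$. This proves the first claim.

A change in $U_0$ changes $U_n^\lambda$ by a solution of the homogeneous recursion. Its maximum norm never increases. Since each state is visited infinitely often, it tends to zero almost surely, by backward induction on the stage. It therefore tends to zero in $L^2$. The limit for MC is the geometric series $v(s)\sum_{r\ge0}\alpha^2(1-\alpha)^{2r}$.
\end{proof}

\section{A TD method that is never worse than Monte Carlo}\label{sec:new}

The preceding results either take a limit or remove the initial error. They also give MC the same stepsize as TD, although MC would prefer the sample mean. We now remove all of these qualifications by changing the TD method, and return to general chains. Section \ref{sec:algorithm} states the method, Section \ref{sec:coupling} proves the finite-sample comparison, and Section \ref{sec:efficiency} proves efficiency. Section \ref{sec:allstates} covers all states of a finite-horizon problem.

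\subsection{Algorithmic procedure}\label{sec:algorithm}

The method, which we call \emph{seeded TD}, is given in Figure \ref{fig:alg}. It stores an estimate $U(x)$ and an integer $m(x)$ for each state. We think of $m(x)$ as the number of independent returns that $U(x)$ is worth. It sets the stepsize $1/m(x)$, and it also limits the number of times that one episode may bootstrap from $x$. When $m\equiv0$, the method is MC. When $m$ is large at every state, it is averaged TD(0). Targets that follow the trajectory until it reaches a designated set of states also appear in \cite{MQ24}.

\begin{figure}[t]
\hrule\medskip
\begin{description}
\item[1:] Set $U(x)=0$ and $m(x)=0$ for all $x$. For $k\ge1$, episodes $k^2$ and $k^2+1$ form the $k$th \emph{seeding pair}. Assign it a state $x_k$, cycling through $\X$ in a fixed order. All other episodes are \emph{ordinary}.
\item[2:] \emph{Ordinary episode.} Call a time $t<T$ \emph{active} if the number of visits to $X_t$ at times $0,\dots,t$ is at most $m(X_t)$. Let $t_1<\dots<t_r$ be the active times, with $t_0=0$ and $t_{r+1}=T$. Using the table from before the episode, compute
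\[
F_j=\sum_{t=t_j}^{t_{j+1}-1}\gamma^{t-t_j}R_{t+1}+\gamma^{t_{j+1}-t_j}U(X_{t_{j+1}}),\qquad j=0,\dots,r.
\]
The \emph{output} of the episode is $F_0$. For each $x$ visited at an active time, set
\[
U(x)\leftarrow U(x)+\frac1{m(x)}\sum_{j\ge1:\,X_{t_j}=x}\left(F_j-U(x)\right).
\]
\item[3:] \emph{Seeding pair.} The output of the first episode is its return. The pair \emph{succeeds} if the two episodes have different start states and both visit $x=x_k$. If it fails, the output of the second episode is also its return. If it succeeds, let $J_1$ and $J_2$ be the returns of the two episodes from their first visits to $x$. The output of the second episode is then its return with the part $J_2$ replaced by $J_1$, and we set
\[
m(x)\leftarrow m(x)+1,\qquad U(x)\leftarrow U(x)+\frac{J_2-U(x)}{m(x)}.
\]
\item[4:] After $n$ episodes, report $\hat V_n(s)$, the mean output of the episodes that started at $s$ (or zero if there were none).
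\end{description}
\hrule
\caption{Seeded TD.}\label{fig:alg}
\end{figure}

Step 3 is the source of new information. Two episodes with different start states can share one continuation from $x$, because they contribute to different estimates. The other continuation is then free to enter the table. All sums in Figure \ref{fig:alg} can be accumulated as the episode unfolds. The method therefore needs $O(|\X|)$ numbers of memory and $O(1)$ amortized operations per transition, and it stores no trajectories.

\subsection{Derivation}\label{sec:coupling}

Let $N_n(s)$ be the number of the first $n$ episodes that start at $s$, and let $M_n(s)$ be the sample mean of their returns. If $s$ cannot be reached from another start state, this is the first-visit MC estimator.

\begin{theorem}\label{thm:dominance}
In every problem, conditionally on the start states of the episodes, we have
\[
\hat V_n(s)\cx M_n(s)
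\]
for every $n$ and every $s$ with $N_n(s)\ge1$. In particular, $\hat V_n(s)$ is unbiased, and its mean squared error is at most $v(s)/N_n(s)$.
\end{theorem}

We will show that $\hat V_n(s)$ is the conditional expectation of an MC estimator computed from rearranged data. The use of rearrangements and conditioning to improve on MC is due to \cite{GO11} in the batch setting, and the exchange of tails of Markov paths goes back to \cite{KM59}. Our task is to find a rearrangement whose conditional expectation can be computed incrementally.

For the analysis only, give each state $x$ an ordered list of $m(x)$ \emph{slots}. Each slot $c$ holds a trajectory $\eta_c$ that starts at its state. Given an episode $\omega$, assign to the $l$th active visit to $x$ the $l$th slot of $x$. Let $c_1,\dots,c_r$ be the distinct slots assigned to $t_1,\dots,t_r$, and let $\omega^j$ be the part of $\omega$ between $t_j$ and $t_{j+1}$. Writing concatenation as a product, define
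\begin{equation}\label{eq:switch}
\zeta=\omega^0\eta_{c_1},\qquad\eta'_{c_j}=\omega^j\eta_{c_{j+1}}\quad(1\le j<r),\qquad\eta'_{c_r}=\omega^r.
\end{equation}
The other slots are unchanged, and $\zeta=\omega$ if $r=0$.

\begin{lemma}\label{lem:switch}
Suppose that $\omega$ and the $\eta_c$ are independent trajectories of the chain from their respective initial states. Then $(\zeta,\eta')$ has the same law as $(\omega,\eta)$.
\end{lemma}

\begin{proof}
First ignore the rewards, so that the sample space is countable. The map (\ref{eq:switch}) preserves the initial state of each trajectory and the total number of transitions of each type. It therefore preserves the probability of each point.

We claim that it is injective. The segment $\omega^0$ is the part of $\zeta$ up to the first time $t\ge0$ at which it terminates or visits a state with a slot. In the latter case, this determines $c_1$, and the rest of $\zeta$ is $\eta_{c_1}$. Suppose that $c_1,\dots,c_j$ are known. Then $\omega^j$ is the part of $\eta'_{c_j}$ up to the first positive time at which it terminates or visits a state with a slot outside $\{c_1,\dots,c_j\}$. In the first case, $j=r$. In the second, $c_{j+1}$ is the first such slot of that state, and the rest of $\eta'_{c_j}$ is $\eta_{c_{j+1}}$. This recovers $(\omega,\eta)$.

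An injection of a countable probability space into itself that preserves point masses has an image of probability one, and so preserves the law. Finally, given all states, the rewards are independent, with laws that depend only on the transitions carrying them. The map only permutes these transitions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dominance}]
Fix the start states and the target $s$, and let $\mathcal F$ be the $\sigma$-field generated by all episodes. We associate a trajectory $\zeta_i$ with each episode $i$, and maintain the slots so that the following statements hold after each episode.
\begin{itemize}
\item[(a)] The trajectories $\zeta_i$ of the episodes that started at $s$ are independent with law $\Pb_s$.
\item[(b)] Given these trajectories and the vector $m$, the slot contents are independent, and those of state $x$ have law $\Pb_x$.
\item[(c)] The output of episode $i$ is $\E[J(\zeta_i)\mid\mathcal F]$. If $m(x)\ge1$, then $U(x)$ is the conditional expectation, given $\mathcal F$, of the mean return in the slots of $x$.
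\end{itemize}
Initially there are no slots, and there is nothing to prove.

For an ordinary episode, order the slots of each state uniformly at random, using fresh randomness, and apply (\ref{eq:switch}). Condition on $m$, on the orderings, and on the earlier trajectories in (a). By (b), Lemma \ref{lem:switch} applies, and it yields (a) and (b) after the episode. Next, condition on $\mathcal F$ and the earlier orderings. Each $c_j$ is then uniform among the slots of $X_{t_j}$, so (c) gives $\E[J(\eta_{c_j})\mid\mathcal F]=U(X_{t_j})$. It follows from (\ref{eq:switch}) that
\[
\E[J(\zeta)\mid\mathcal F]=F_0,\qquad\E[J(\eta'_{c_j})-J(\eta_{c_j})\mid\mathcal F]=F_j-U(X_{t_j}).
\]
These are exactly the output and the updates in Step 2, so (c) is preserved.

For a seeding pair with state $x$, let $\pi_1$ and $\pi_2$ be the two episodes stopped on first reaching $x$ or $\partial$. By the strong Markov property, we can generate their continuations from $x$ using trajectories $\chi_1,\chi_2$ of law $\Pb_x$, independent of each other and of everything else. A continuation is unused if its episode misses $x$. Success depends only on $(\pi_1,\pi_2)$. On failure, we associate each episode with itself. On success, we associate the two episodes with $\pi_1\chi_1$ and $\pi_2\chi_1$, and place $\chi_2$ in a new slot of $x$.

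Each of the two associated trajectories has the correct marginal law and is independent of the past. If the start states are equal, the pair fails and the two are independent. If they differ, at most one of them equals $s$. This proves (a). On success, $\chi_2$ is independent of everything else in the construction, which proves (b). Statement (c) is immediate from Step 3. Between the two episodes, only the first trajectory has been added, so the statements also hold then.

By (a), the mean $M'$ of $J(\zeta_i)$ over the episodes that start at $s$ has the law of $M_n(s)$. By (c), $\hat V_n(s)=\E[M'\mid\mathcal F]$. Jensen's inequality completes the proof.
\end{proof}

Let $U_n$ and $m_n$ denote the tables after $n$ episodes. Since $m_n$ is $\mathcal F$-measurable, (b) and (c) also give
\begin{equation}\label{eq:table}
\E\left[(U_n(x)-V(x))^2\mid m_n\right]\le\frac{v(x)}{m_n(x)}\qquad\text{when }m_n(x)\ge1.
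\end{equation}

\subsection{Convergence analysis}\label{sec:efficiency}

Theorem \ref{thm:dominance} would also be satisfied by MC itself. We now show that seeded TD obtains the full asymptotic benefit of batch TD. Call a state \emph{shared} if it can be reached, in zero or more steps, from two different start states. The proof of the next result is in the Appendix.

\begin{theorem}\label{thm:efficient}
Let $s$ be a start state, and suppose that $\gamma=1$ or that $s$ is shared. Then $\sqrt n\,(\hat V_n(s)-V(s))$ converges in law to $\mathcal N(0,C(s))$, and
\[
n\E(\hat V_n(s)-V(s))^2\to C(s).
\]
\end{theorem}

For $\gamma=1$, the corresponding limit for $M_n(s)$ is $\sum_xG(s,x)\sigma^2(x)/\rho(s)$. We have $\mu(x)\ge\rho(s)G(s,x)$, with strict inequality at shared states. Hence the improvement is strict whenever a shared state with $\sigma(x)>0$ can be reached from $s$. It can be arbitrarily large. If $k$ equally likely start states all lead to one state with a random final reward, the asymptotic mean squared error of MC is $k$ times that of seeded TD.

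\subsection{Extension to finite horizon}\label{sec:allstates}

In a finite-horizon problem, every state can be treated as a start state. For each stage $h$, we run a copy of seeded TD on the parts of the episodes that begin at that stage.

\begin{corollary}\label{cor:finite}
For finite-horizon problems and any $\gamma\in(0,1]$, this procedure uses $O(H|\X|)$ memory and $O(H)$ operations per transition. At every state $s$ and every sample size, conditionally on a positive number of visits to $s$, its estimate is dominated in the convex order by the sample mean of all returns observed from $s$. Its mean squared error is $(C(s)+o(1))/n$.
\end{corollary}

\begin{proof}
The episodes from stage $h$ onward form a problem whose start distribution is $\mu$ restricted to $\X_h$. For $s\in\X_h$, this problem has the same value of $C(s)$. Theorem \ref{thm:dominance} gives the comparison. The proof of Theorem \ref{thm:efficient} uses its hypothesis only to establish (\ref{eq:private}) below. That identity holds here for any $\gamma$, because a non-shared state $x$ that is $t$ stages after $s$, and reachable from it, has $G(s,x)=\gamma^tP^t(s,x)$ and $\mu(x)=\mu(s)P^t(s,x)$.
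\end{proof}

\section{Conclusion}

We have given two precise senses in which bootstrapping is more efficient than Monte Carlo in incremental learning. With a common polynomial stepsize, standard TD($\lambda$) has asymptotic error no larger than that of MC at every state of every problem. With seeding, an incremental TD method is at least as accurate as the sample mean at every sample size, and is asymptotically optimal in undiscounted problems. Proposition \ref{prop:example} shows that the first statement fails for the stepsize $1/n$.

Our results concern lookup tables and independent on-policy episodes. They make no claim about function approximation. When the chain has cycles, Theorem \ref{thm:dominance} compares against the returns of the episodes that start at the given state. We do not know whether one table can dominate first-visit MC at all states of such a chain while remaining efficient. Finally, the seeding schedule was chosen to keep the proof short, and a denser schedule may approach the limit $C(s)$ sooner.

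\appendix
\section{Proofs}

\subsection{Proof of Lemma \ref{lem:sa}}

Let $S_n=\E e_ne_n^\top$, and define the linear map $\mathcal L(S)=AS+SA^\top$. The integral $S^*$ in the statement solves $\mathcal L(S^*)=\Gamma$. Since $(A_n,\xi_n)$ is independent of $e_{n-1}$,
\begin{equation}\label{eq:second}
S_n=S_{n-1}-\alpha_n\mathcal L(S_{n-1})+\alpha_n^2\Gamma+O\!\left(\alpha_n^2\big(\|S_{n-1}\|+\|S_{n-1}\|^{1/2}+\alpha_n\big)\right).
\end{equation}
Put $\Delta_n=S_n/\alpha_n-S^*$. As $\alpha_{n-1}/\alpha_n=1+O(1/n)=1+o(\alpha_n)$, we obtain
\[
\Delta_n=(I-\alpha_n\mathcal L)\Delta_{n-1}+o(\alpha_n)\left(1+\|\Delta_{n-1}\|\right).
\]
The eigenvalues of $\mathcal L$ have positive real part. By Lyapunov's theorem, there are a Euclidean norm and a constant $c>0$ such that $\|I-\alpha\mathcal L\|\le1-2c\alpha$ for small $\alpha$. Thus $\|\Delta_n\|\le(1-c\alpha_n)\|\Delta_{n-1}\|+o(\alpha_n)$ for large $n$. Since $\sum\alpha_n=\infty$, it follows that $\Delta_n\to0$.

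For the second limit, rearrange (\ref{eq:sa}) and sum to obtain
\[
nA\bar e_n=\sum_{i=1}^n\xi_i+\sum_{i=1}^n\frac{e_{i-1}-e_i}{\alpha_i}-\sum_{i=1}^n(A_i-A)e_{i-1}.
\]
We know that $\|e_i\|_{L^2}=O(i^{-\beta/2})$. Summation by parts bounds the second sum by $O(n^{\beta/2})$ in $L^2$. The third sum is a martingale with $L^2$ norm $O(n^{(1-\beta)/2})$. Both are $o(\sqrt n)$, which completes the proof.

We close with the claim about TD(0) applied after every transition, where $\alpha=\alpha_n\le1$ is held fixed during episode $n$. Each transition maps $e$ to $(I-\alpha a_t)e+\alpha\delta_t\one_{X_t}$, where $a_t=\one_{X_t}(\one_{X_t}-\gamma\one_{X_{t+1}})^\top$. In the maximum norm, $\|a_t\|\le2$ and $\|I-\alpha a_t\|\le1$. Any product of these factors over the episode is therefore within $2\alpha T$ of the identity. Composing the steps gives (\ref{eq:sa}) plus a term $\alpha^2(A'_ne_{n-1}+\xi'_n)$, where $\|A_n'\|\le4T^2$ and $\|\xi_n'\|\le2T\sum_{t<T}|\delta_t|$. These bounds are square integrable, so (\ref{eq:second}) and the first limit remain valid.

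\subsection{Proof of Theorem \ref{thm:efficient}}

Let $\Sh$ be the set of shared states. A trajectory that enters $\Sh$ stays there until it terminates. Let $\tau$ be the first time at which an episode is in $\Sh\cup\{\partial\}$. A seeding pair for $x$ has positive probability of success if and only if $x\in\Sh$. Almost surely, then, $m_n$ vanishes outside $\Sh$, and $m_n(x)/\sqrt n$ has a positive limit for $x\in\Sh$.

The length of episode $n$ is almost surely $O(\log n)$. Consequently, in all but finitely many ordinary episodes, the active times are exactly $\tau,\dots,T-1$. The exceptions contribute an almost surely bounded amount to the sums below.

Let $e_n$ be the restriction of $U_n-V$ to $\Sh$. By (\ref{eq:table}) and bounded convergence,
\begin{equation}\label{eq:small}
\E\|e_n\|^2\to0,\qquad\E\left[m_n(x)^2e_n(x)^2\right]\le v(x)\,\E m_n(x)=O(\sqrt n).
\end{equation}
Let $\mathcal O_n$ be the deterministic set of ordinary episodes among the first $n$, so that $|\mathcal O_n|=n-O(\sqrt n)$. For episode $i$, define on $\Sh$
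\[
\xi_i=\sum_{\tau\le t<T}\delta_t\one_{X_t},\qquad A_i=\sum_{\tau\le t<T}\one_{X_t}(\one_{X_t}-\gamma\one_{X_{t+1}})^\top.
\]
The mean $A$ of $A_i$ is the restriction of $D(I-\gamma P)$ to $\Sh$. Because $\Sh$ is closed under transitions, $A^{-1}(y,x)=G(y,x)/\mu(x)$.

\emph{The table.} Consider the vector with entries $m_n(x)e_n(x)$, which starts at zero. An ordinary episode that is not an exception adds $\xi_i-A_ie_{i-1}$ to it. A successful pair adds $(J_2-V(x))\one_x$. The contributions of the $O(\sqrt n)$ pairs are independent and centered, with bounded variance, so their sum is $o_P(\sqrt n)$. By (\ref{eq:small}), the vector itself is $o_P(\sqrt n)$, and so is the martingale $\sum_{i\in\mathcal O_n}(A_i-A)e_{i-1}$. Therefore,
\begin{equation}\label{eq:avg}
\sum_{i\in\mathcal O_n}e_{i-1}=A^{-1}\sum_{i\in\mathcal O_n}\xi_i+o_P(\sqrt n).
\end{equation}

\emph{The outputs.} The output of an ordinary episode $i$ that is not an exception differs from $V(X_0)$ by
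\[
\sum_{t<\tau}\gamma^t\delta_t+\gamma^\tau e_{i-1}(X_\tau),
\]
with $e_{i-1}(\partial)=0$. For $y\in\Sh$, let $\kappa(y)$ be the expectation of $\gamma^\tau1_{\{X_\tau=y\}}$ under $\Pb_s$. The variables
\[
1_{\{X_0=s\}}\gamma^\tau e_{i-1}(X_\tau)-\rho(s)\kappa^\top e_{i-1}
\]
are martingale differences, and their sum over $\mathcal O_n$ is $o_P(\sqrt n)$ by (\ref{eq:small}). The errors of the outputs of seeding pairs are centered given the start states, have bounded variance, and are independent across pairs. They also contribute $o_P(\sqrt n)$. The strong Markov property gives $\sum_y\kappa(y)G(y,x)=G(s,x)$ for $x\in\Sh$, so that $\kappa^\top A^{-1}$ is the restriction of $g_s$ to $\Sh$. Using (\ref{eq:avg}), we find that
\[
N_n(s)\big(\hat V_n(s)-V(s)\big)=\rho(s)\sum_{i\in\mathcal O_n}\psi_i+o_P(\sqrt n),
\]
where $\psi_i$ is the value in episode $i$ of
\[
\psi=\frac{1_{\{X_0=s\}}}{\rho(s)}\sum_{t<\tau}\gamma^t\delta_t+\sum_{\tau\le t<T}g_s(X_t)\delta_t.
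\]

\emph{The variance.} We claim that
\begin{equation}\label{eq:private}
\frac{1_{\{X_0=s\}}\gamma^t}{\rho(s)}=g_s(X_t)\qquad\text{for }t<\tau.
\end{equation}
If $X_0\ne s$, the non-shared state $X_t$ cannot be reached from $s$, and both sides vanish. If $X_0=s$ and $s$ is shared, then $\tau=0$. If $X_0=s$ and $\gamma=1$, then $s$ is the only start state from which $X_t$ can be reached, so $\mu(X_t)=\rho(s)G(s,X_t)$. This proves the claim.

It follows that $\psi=\sum_{t<T}g_s(X_t)\delta_t$, which has mean zero and variance $C(s)$ by (\ref{eq:C}). Since $N_n(s)/n\to\rho(s)$, the central limit theorem gives the convergence in law.

Finally, the variables $n(M_n(s)-V(s))^21_{\{N_n(s)\ge1\}}$ converge in law to $v(s)/\rho(s)$ times a $\chi^2_1$ variable, and their means converge to $v(s)/\rho(s)$. They are therefore uniformly integrable. By Theorem \ref{thm:dominance} and the de la Vall\'ee Poussin criterion, the same is true with $\hat V_n(s)$ in place of $M_n(s)$. The event $N_n(s)=0$ has exponentially small probability, and so $n\E(\hat V_n(s)-V(s))^2\to C(s)$.

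\end{document}
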